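\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large The Finite Simple Groups Arising from\\ Miyamoto Involutions of Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the groups generated by Miyamoto involutions of Virasoro vectors of central charge $c<1$ in vertex operator algebras with zero weight one space and a positive-definite invariant form.
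For each such $c$, only finitely many non-abelian simple groups other than alternating groups occur as composition factors, as the vertex operator algebra varies arbitrarily.
In particular, the groups obtained from Ising vectors, of which the Monster is one, contain no infinite series of simple groups of Lie type.
We also show that the product of two Miyamoto involutions has bounded order, which extends Sakuma's theorem, in a qualitative form, to the whole discrete series.
\end{abstract}

\section*{Introduction}
The moonshine module of \cite{FLM} has the Monster as its automorphism group, and much of the later work on automorphisms of vertex operator algebras (VOAs) has been a search for further groups of this kind.
Shimakura \cite{Sh} expected the supply to be large.
He gave a method for computing $\Aut(V_L^+)$ for every even lattice $L$ without roots, which has since been carried over to other cyclic orbifolds \cite{LS,CL}.
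For $L=\sqrt2R$ with $R$ an irreducible root lattice, his groups follow a familiar pattern.
The series $A_n$ and $D_n$ produce alternating composition factors, whereas $E_6$, $E_7$ and $E_8$ produce the isolated groups $U_4(2)$, $Sp_6(2)$ and $\Omega_{10}^+(2)$.

These simple groups and the Monster come from one mechanism.
Miyamoto \cite{Mi} showed that a Virasoro vector $e$ of central charge $c<1$ defines an automorphism $\tau_e$ with $\tau_e^2=1$.
When $c=1/2$, $e$ is called an Ising vector, and if $\tau_e$ is trivial then there is a second automorphism $\sigma_e$.
The $\sigma_e$ generate $\Aut(V_{\sqrt2E_8}^+)$ \cite{Gr,KM}, and the $\tau_e$ generate the Monster \cite{Mi}.
Other values of $c$ give the Baby Monster and the largest Fischer group \cite{HLY1,HLY2}.
One is thus led to ask whether Miyamoto involutions produce any infinite series of simple groups besides the alternating groups.

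For the $\sigma_e$ of Ising vectors the answer is no.
They are $3$-transpositions \cite{Mi}, and Matsuo \cite{Ma} classified the resulting groups using the positivity of a Gram matrix (see also \cite{HS}).
For the $\tau_e$ of Ising vectors, Sakuma \cite{Sa} proved that the product of two of them has order at most $6$, and this is the basis of Ivanov's Majorana theory \cite{Iv}.
However, series such as $Sp_{2n}(2)$, $U_n(2)$ and $L_n(2)$ satisfy Sakuma's condition for all $n$.
Gram matrices can exclude a given group once the inner products are prescribed, as in \cite{FIM}.
But the inner products are not determined by the group, still less by one of its composition factors.
As far as we know, the question has remained open for these involutions and for the rest of the discrete series.

Our main result answers it for every $c<1$ (Theorem \ref{main2}).
Consider all real VOAs with $V_0=\R\1$, $V_1=0$ and a positive-definite invariant form, and all groups generated by Miyamoto involutions of Virasoro vectors of central charge at most $c$.
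{\it Apart from the alternating groups, only finitely many non-abelian simple groups occur as composition factors of these groups.}
No rationality is assumed, and there is no restriction on the central charge of $V$ or on $\dim V_2$.
So the pattern found for $V_{\sqrt2R}^+$, one series and finitely many exceptions, holds in general.
We also prove that the product of two such involutions has order bounded in terms of $c$ (Theorem \ref{main1}).
Moreover, with finitely many exceptions, a group generated by a class of Miyamoto involutions on which it acts primitively is a symmetric group modulo its center (Theorem \ref{main3}).

\medskip

The proof rests on locality.
On $V_2$, a Miyamoto involution is a polynomial in the modes of its Virasoro vector.
Hence a word in the involutions of two Virasoro vectors $e$ and $f$ is described by correlation functions of $e$ and $f$.
In a correlation function we may move all the insertions of $e$ to the left of all the insertions of $f$.
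The result is the inner product of a vector depending only on $e$ with a vector depending only on $f$, and the lengths of these vectors do not depend on the VOA.
A relation between $e$ and $f$ that is detected by such an inner product cannot be very complicated, while commutation in a classical group of large rank is.

The argument has three steps:
\begin{enumerate}[(1)]
\item Prove the separation of variables just described, with estimates that hold in all VOAs at once.
\item Deduce two restrictions on a class of Miyamoto involutions that survive in quotient groups: products have bounded order, and no large commuting subset is shattered (Definition \ref{dsmall}).
\item Show that an almost simple group with such a class has a socle that is alternating or of bounded order.
\end{enumerate}
In step (1) we need a universal bound for the product on $V_2$.
It follows from the unitarity theorem of Friedan, Qiu and Shenker, since critical points of the cubic form are multiples of idempotents, as observed in \cite{MN}.
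The estimate for shattered sets in step (2) is a standard averaging argument from the theory of Vapnik--Chervonenkis dimension (cf.\ \cite{BS}).
Step (3) uses the classification of finite simple groups.
We prove that the set of exceptions is finite, but we do not determine it, and our bounds are far too large for an enumeration.

\medskip

Section \ref{S1} collects the facts that we quote.
Section \ref{S2} carries out step (1), and Section \ref{S3} carries out steps (2) and (3) and states the main results.
Section \ref{S4} contains examples and an application to full automorphism groups.

All VOAs are over $\R$.
We write $t^x=x^{-1}tx$, and $A_n$ and $S_n$ denote the alternating and symmetric groups except when root lattices are under discussion.
A $2$-element is an element whose order is a power of $2$, possibly $1$.

\section{Preliminaries}\label{S1}
Here we fix the notation and state the known results that will be used.

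\subsection{VOAs of moonshine type}
A VOA $V=\bigoplus_{n\ge0}V_n$ is {\it of moonshine type} if $V_0=\R\1$, $V_1=0$, and the invariant bilinear form normalized by $(\1,\1)=1$ is positive-definite.
From now on, $V$ always denotes such a VOA.
The form is unique \cite{Li}, so automorphisms are isometries.
The moonshine module and the VOAs $V_L^+$ with $L$ rootless have real forms of this type \cite{Mi2,DL}.

For $a\in V_2$ we write $Y(a,z)=\sum_{n\in\Z}a(n)z^{-n-2}$.
Then $a(n)$ lowers the weight by $n$ and has adjoint $a(-n)$.
Moreover $a(n)\1=0$ for $n\ge-1$, $a(-2)\1=a$, and $a(2)b=(a,b)\1$ for $b\in V_2$.
The product $ab=a(0)b$ makes $V_2$ a commutative algebra, the {\it Griess algebra}, and the trilinear form $(ab,b')$ is symmetric.
Skew-symmetry gives $a(-1)a=\frac12L(-1)(aa)$, so the commutator formula reads
\begin{equation}\label{comm}
[a(i),a(j)]=\frac{i-j}{2}\,(aa)(i+j)+\frac{i^3-i}{6}\,(a,a)\,\delta_{i+j,0}.
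\end{equation}

\begin{pro}[\cite{FHL}]\label{rat}
Let $u_1,\dots,u_d\in V_2$.
There is a homogeneous rational function of degree $-2d$ of the form
\[
F=p(z_1,\dots,z_d)\prod_{i<j}(z_i-z_j)^{-4},\qquad p\ \text{a polynomial},
\]
such that, for every permutation $\pi$, the series
\[
\bigl(\1,Y(u_{\pi(1)},z_{\pi(1)})\cdots Y(u_{\pi(d)},z_{\pi(d)})\1\bigr)
\]
is the expansion of $F$ in the domain $|z_{\pi(1)}|>\dots>|z_{\pi(d)}|$.
For $d=2$ we have $F=(u_1,u_2)(z_1-z_2)^{-4}$, and for $d=3$ we have $F=(u_1u_2,u_3)\prod_{i<j}(z_i-z_j)^{-2}$.
\end{pro}

\subsection{Virasoro vectors and Miyamoto involutions}
A {\it Virasoro vector} is a non-zero $e\in V_2$ with $ee=2e$.
By (\ref{comm}), the operators $e(n)$ form a unitary representation of the Virasoro algebra of central charge $2(e,e)$.
For $j\ge1$, put $p=j+2$ and
\[
c_j=1-\frac{6}{p(p+1)},\qquad
H_j=\left\{\frac{(r(p+1)-sp)^2-1}{4p(p+1)}\ \middle|\ 1\le r<p,\ 1\le s\le p\right\}.
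\]

\begin{thm}[\cite{FQS}]\label{fqs}
If a Virasoro vector $e$ has central charge less than $1$, then its central charge is $c_j$ for some $j\ge1$, and $V=\bigoplus_{h\in H_j}V_e[h]$, where $V_e[h]$ is a sum of irreducible modules of lowest weight $h$ for the operators $e(n)$.
In particular, every Virasoro vector has central charge at least $c_1=1/2$.
\end{thm}

We call $j$ the {\it level} of $e$.
The Virasoro vectors of level $1$ are the {\it Ising vectors}.

\begin{dfn}\label{dmiy}
Let $e$ be a Virasoro vector of level $j$, and let $\eps:H_j\to\{\pm1\}$ be a map.
An automorphism $t\ne1$ of $V$ is the {\it Miyamoto involution of $e$ of type $(j,\eps)$} if it acts on each $V_e[h]$ as the scalar $\eps(h)$.
\end{dfn}

This includes the non-trivial $\tau$- and $\sigma$-involutions of \cite{Mi} and \cite{HLY1,HLY2}.
For an Ising vector, $H_1=\{0,\frac12,\frac1{16}\}$ and $\tau_e$ is $-1$ exactly on $V_e[\frac1{16}]$.
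If that space is zero, then $\sigma_e$ is $-1$ exactly on $V_e[\frac12]$.

In Definition \ref{dmiy}, $t$ fixes $e$, since $\1$ and $e$ lie in $V_e[0]$.
For $g\in\Aut(V)$, the conjugate $gtg^{-1}$ is the Miyamoto involution of $ge$ of the same type.
Consequently
\begin{equation}\label{fix}
ge=e\quad\Longrightarrow\quad gt=tg.
\end{equation}

\begin{lem}\label{poly}
Let $e$ be a Virasoro vector of level $j$.
\begin{enumerate}[\rm(1)]
\item The eigenvalues of $e(0)$ on $V_2$ lie in $H_j\cup\{2\}$, and this set does not contain $1$.
\item For each type $(j,\eps)$ there is a polynomial $T(x)$ in non-commuting symbols $x(n)$, independent of $V$ and $e$, such that the Miyamoto involution of $e$ of this type acts on $V_2$ as $T(e)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $e(0)e=2e$.
If $v\in V_2$ is orthogonal to $e$, then $e(n)v=0$ for all $n>0$, because $V_1=0$.
So every eigenvector of the symmetric operator $e(0)$ in $e^\perp\subset V_2$ is a lowest weight vector.
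Its eigenvalue $h$ lies in $H_j$, and the vector lies in $V_e[h]$.
If $1\in H_j$, then $r(p+1)-sp=\pm(2p+1)$.
Reducing modulo $p$, we get $(r,s)=(1,-1)$ or $(p-1,p+2)$, and neither pair is allowed.
This proves (1).

Choose a polynomial $f$ with $f(h)=\eps(h)$ for $h\in H_j$.
Since $e(-2)e(2)v=(e,v)e$ for $v\in V_2$, we can take
$T(x)=f(x(0))+2c_j^{-1}(1-f(2))\,x(-2)x(2)$.
\end{proof}

\subsection{Finite groups}\label{Sgr}
A finite group is {\it almost simple} with socle $S$ if it lies between a non-abelian simple group $S$ and $\Aut(S)$.
We use the following results.
In the first two, $t$ is an involution in a finite group $H$.
\begin{enumerate}[(G1)]
\item (Baer--Suzuki, see \cite{As}.) If $tt^x$ is a $2$-element for all $x\in H$, then $t$ lies in a normal $2$-subgroup of $H$.
\item (Glauberman \cite{Gl}.) If $tt^x$ has odd order for all $x\in H$, then $t$ is central modulo the largest normal subgroup of odd order.
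\item (Classification, see \cite{GLS}.) With finitely many exceptions, a non-abelian finite simple group is alternating or of Lie type.
The groups of Lie type of rank greater than $8$ are classical, and those of bounded rank have faithful linear representations of bounded degree in their own characteristic.
Only finitely many simple groups have a given exponent (cf.\ \cite{Jo}).
\item (Jordan, see \cite[Section 3.3]{DM}.) For each $s$, a primitive permutation group of sufficiently large degree that has a non-trivial element moving at most $s$ points contains the alternating group.
\end{enumerate}

For classical groups we follow \cite[Chapter 2]{KL}.
Let $W$ be a vector space of dimension $n>8$ over a finite field $\F$.
In the {\it linear case} $W$ carries no form, and every invertible linear map counts as an isometry.
Otherwise $W$ carries a non-degenerate alternating or hermitian form, or a quadratic form with non-degenerate polar form.
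Let $\Omega$ be the commutator subgroup of the isometry group.
The classical simple group $S$ is $\Omega$ modulo scalars.

Every automorphism of $S$ is induced by a semilinear similarity of $W$ or, in the linear case, by a duality.
A duality $t$ is given by a non-degenerate sesquilinear form $\beta$, through $\beta(xu,x^tv)=\beta(u,v)$ for $x\in\Omega$.

Two consequences of Witt's theorem will be needed.
First, the stabilizer in $\Omega$ of a totally singular subspace $U$ with $\dim U\ge3$ induces on $U$ a group containing $SL(U)$.
Second, two isometric embeddings of a non-degenerate space into $W$, with image of codimension at least $3$, are conjugate under $\Omega$.
Indeed, the isometries of the orthogonal complement of the image represent all cosets of $\Omega$.

\section{Estimates that are independent of the VOA}\label{S2}
For the rest of the paper we fix $m\ge1$, and we consider only Miyamoto involutions of Virasoro vectors of level at most $m$.
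They have finitely many types.
A {\it constant} is a number that depends only on $m$, and not on $V$.

\subsection{The Griess algebra}
We first bound the product, and then show that Virasoro vectors of bounded level stay apart from each other.

\begin{pro}\label{prod}
For $a,b\in V_2$ we have $\|ab\|\le18\|a\|\|b\|$.
\end{pro}
\begin{proof}
Let $\mu$ be the maximum of $(aa,a)$ on the unit sphere of $V_2$.
Suppose that $\mu>0$ and that it is attained at $a$.
Then $aa=\mu a$, so $2a/\mu$ is a Virasoro vector of central charge $8/\mu^2$.
Theorem \ref{fqs} gives $\mu\le4$.
For unit vectors $a_1,a_2,a_3$, the polarization formula gives
\[
(a_1a_2,a_3)=\frac1{48}\sum_{\eta\in\{\pm1\}^3}\eta_1\eta_2\eta_3\,(a_\eta a_\eta,a_\eta),\qquad a_\eta=\sum_i\eta_ia_i.
\]
The right side is at most $8\cdot27\cdot4/48=18$.
\end{proof}

\begin{cor}\label{quad}
For $i,j\in\Z$ there is a number $C_{ij}$, independent of $V$, such that $\|a(i)a(j)\1\|\le C_{ij}\|a\|^2$ for all $a\in V_2$.
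\end{cor}
\begin{proof}
The square of the left side is $(\1,a(-j)a(-i)a(i)a(j)\1)$.
It is zero unless $j\le-2$.
In that case $a(-j)\1=0$, and we move $a(-j)$ to the right using (\ref{comm}).
This leaves coefficients of three-point functions of $aa,a,a$, and $(a,a)$ times coefficients of the two-point function of $a,a$.
By Proposition \ref{rat}, the result is a linear combination of $\|aa\|^2$ and $\|a\|^4$ whose coefficients depend only on $i$ and $j$.
Now apply Proposition \ref{prod}.
\end{proof}

\begin{pro}\label{sep}
There is a constant $\delta>0$ such that $\|e-f\|\ge\delta$ for any two distinct Virasoro vectors $e,f$ of level at most $m$.
Every group generated by Miyamoto involutions is finite.
\end{pro}
\begin{proof}
Put $u=f-e$.
The equations $ee=2e$ and $ff=2f$ give $2(1-e(0))u=uu$.
By Lemma \ref{poly} (1), the eigenvalues of $e(0)$ on $V_2$ are at distance at least $\gamma$ from $1$, for a constant $\gamma>0$.
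Hence $2\gamma\|u\|\le18\|u\|^2$, and we can take $\delta=\gamma/9$.

These Virasoro vectors lie in the unit ball of $V_2$, so there are finitely many of them.
Thus the Miyamoto involutions form a finite set closed under conjugation.
In a product of them, two equal factors can be cancelled after conjugating the factors between them.
So a shortest expression has no repeated factor, and the group they generate is finite.
\end{proof}

\subsection{Separation of variables}
The next theorem is the main tool of the paper.

\begin{thm}\label{sov}
Let $P(x,y)$ be a real polynomial in non-commuting symbols $x(n)$ and $y(n)$, $n\in\Z$.
There are finitely many polynomials $X_i(x)$ and $Y_i(y)$, depending only on $P$, such that
\[
(\1,P(a,b)\1)=\sum_i\bigl(X_i(a)\1,\,Y_i(b)\1\bigr)
\]
for every $V$ and all $a,b\in V_2$.
If $P$ is homogeneous of degree $l$ in the symbols $y(n)$, then so is each $Y_i$.
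\end{thm}
\begin{proof}
We may assume that $P$ is a monomial with $k$ symbols $x(n)$ and $l$ symbols $y(n)$.
Put $d=k+l$.
The rational functions of the form and degree described in Proposition \ref{rat} make up a finite-dimensional space $\mathcal R$, which depends only on $d$.
Let $F\in\mathcal R$ be the function associated with $u_1=\dots=u_k=a$ and $u_{k+1}=\dots=u_d=b$.
The number $(\1,P(a,b)\1)$ is a certain coefficient in a certain expansion of $F$.
So it equals $\lambda(F)$ for a linear form $\lambda$ on $\mathcal R$ that depends only on $P$.

The coefficients of the expansion in the domain $|z_1|>\dots>|z_d|$ are also linear forms on $\mathcal R$.
They have no common zero other than $0$, so they span the dual space.
Hence $\lambda$ is a finite linear combination of them.
Their values at $F$ are the numbers
\begin{multline*}
\bigl(\1,a(n_1)\cdots a(n_k)b(n_{k+1})\cdots b(n_d)\1\bigr)\\
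=\bigl(a(-n_k)\cdots a(-n_1)\1,\ b(n_{k+1})\cdots b(n_d)\1\bigr),
\end{multline*}
and the theorem follows.
\end{proof}

If $e$ is a Virasoro vector, then $\|X_i(e)\1\|^2$ can be computed from the Virasoro relations.
It therefore depends only on $X_i$ and on the central charge of $e$.

\begin{cor}\label{lin}
There is a constant $C$ with the following property.
Let $t$ be a Miyamoto involution of $e$.
Then there are a finite orthogonal sum $X$ of copies of $V$, a vector $w\in X$ with $\|w\|\le C$, and a map $\Phi:V_2\to X$ with $\|\Phi(v)\|\le C\|v\|^2$, such that
\[
(v,gtg^{-1}v)=(gw,\Phi(v))\qquad(v\in V_2,\ g\in\Aut(V)).
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{sov} to $P=y(2)T(x)y(-2)$, where $T$ is given by Lemma \ref{poly}.
Then $(\1,P(ge,v)\1)=(v,gtg^{-1}v)$.
Set $w=(X_i(e)\1)_i$ and $\Phi(v)=(Y_i(v)\1)_i$, and note that $X_i(ge)\1=gX_i(e)\1$.
Each $Y_i$ is homogeneous of degree $2$, so Corollary \ref{quad} gives the bound for $\Phi$.
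\end{proof}

\section{Groups generated by Miyamoto involutions}\label{S3}
We now turn the estimates of Section \ref{S2} into statements about finite groups.

\subsection{Abelian groups inverted by a Miyamoto involution}
For an abelian group $A$, let $A^j$ denote the subgroup of $j$-th powers.

\begin{thm}\label{ab}
There is a constant $N$ with the following property.
If $t$ is a Miyamoto involution and $A$ is a finite abelian subgroup of $\Aut(V)$ with $tat=a^{-1}$ for all $a\in A$, then $|A^4|\le N/4$.
In particular, $|A|\le N$ if $A$ is cyclic or has odd order.
\end{thm}
\begin{proof}
Let $U$ be a real orthogonal $A$-module.
For a complex character $\chi$ of $A$, let $U_\chi=U_{\bar\chi}$ be the subspace on which $a+a^{-1}$ acts as $2\re\chi(a)$ for all $a\in A$.
Then $U$ is the orthogonal sum of these subspaces, one for each pair $\{\chi,\bar\chi\}$.
The orthogonal projection onto $U_\chi$ is
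\[
p_\chi=\Bigl(\sum_{a\in A}(\re\chi(a))^2\Bigr)^{-1}\sum_{a\in A}\re\chi(a)\,a.
\]

Let $e$, $w$ and $\Phi$ be as in Corollary \ref{lin}, and suppose that $(V_2)_\chi\ne0$.
This subspace is stable under $t$, so it contains a unit vector $v$ with $tv=\pm v$.
Since $ata^{-1}=a^2t$, we obtain
\[
(aw,\Phi(v))=(v,a^2tv)=\pm\re\chi^2(a)\qquad(a\in A).
\]
Therefore $(p_{\chi^2}w,\Phi(v))=\pm1$, and $\|p_{\chi^2}w\|\ge1/C$.
As $\|w\|\le C$, at most $C^4$ pairs $\{\chi^2,\bar\chi^2\}$ arise in this way.
The restriction of $\chi$ to $A^2$ is determined by $\chi^2$.
So at most $2C^4$ characters of $A^2$ occur in $\C\otimes V_2$.

The span of the orbit $A^2e$ is a cyclic $A^2$-module, so each character occurs in its complexification at most once.
Hence it has dimension at most $2C^4$.
The orbit lies in the unit ball, and its points are at distance at least $\delta$ from each other by Proposition \ref{sep}.
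Comparing volumes, we get
\[
|A^2e|\le N_0:=(1+2/\delta)^{2C^4}.
\]
If $a\in A$ fixes $e$, then it commutes with $t$ by (\ref{fix}), and so $a^2=1$.
Thus the stabilizer of $e$ in $A^2$ lies in the kernel of the squaring map $A^2\to A^4$.
It follows that $|A^4|\le N_0$, and any integer $N\ge4N_0$ will do.
\end{proof}

We fix such an $N$.
The product of two Miyamoto involutions has finite order by Proposition \ref{sep}, and it is inverted by each of them.
So its order is at most $N$.

\subsection{Shattered sets}
The following definition isolates the group-theoretic properties that we need.

\begin{dfn}\label{dsmall}
Let $D$ be a set of involutions in a finite group.
Pairwise commuting elements $s_1,\dots,s_k\in D$ are {\it shattered} by $D$ if, for every $I\subseteq\{1,\dots,k\}$, there is $t_I\in D$ such that
\begin{itemize}
\item $t_I$ commutes with $s_i$ for $i\notin I$, and
\item $t_Is_i$ is not a $2$-element for $i\in I$.
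\end{itemize}
We say that $D$ is {\it $(N,k)$-small} if the product of any two elements of $D$ has order at most $N$, and no $k$ elements of $D$ are shattered by $D$.
\end{dfn}

\begin{lem}\label{vc}
There is a constant $k$ for which the following configuration does not exist: Miyamoto involutions $s_1,\dots,s_k$ and $t_I$, $I\subseteq\{1,\dots,k\}$, all of one type, such that $t_Is_i$ is a $2$-element exactly when $i\notin I$.
\end{lem}
\begin{proof}
Let $q$ be the least power of $2$ with $q\ge N$.
Let $t$ and $s$ be Miyamoto involutions of $e$ and $f$, of the given type.
If $ts$ is a $2$-element, then $(ts)^q=1$.
Conversely, if $(ts)^q$ fixes $e$, then $t$ both centralizes and inverts it, so $(ts)^{2q}=1$.
By Proposition \ref{sep}, the number
\[
K(e,f)=(e,e)-(e,(ts)^qe)=\tfrac12\|e-(ts)^qe\|^2
\]
is therefore $0$ if $ts$ is a $2$-element, and is at least $\delta^2/2$ otherwise.

We have $K(e,f)=(\1,P(e,f)\1)$ for
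$P=x(2)\bigl(1-(T(x)T(y))^q\bigr)x(-2)$.
By Theorem \ref{sov}, $K(e,f)=(u(e),v(f))$, where $u(e)=(X_i(e)\1)_i$ and $v(f)=(Y_i(f)\1)_i$ have length at most a constant $C'$.

Suppose that the configuration exists, and let $f_i$ and $e_I$ be Virasoro vectors for $s_i$ and $t_I$.
Put $\eta_i^I=1$ for $i\in I$ and $\eta_i^I=-1$ for $i\notin I$.
Then
\[
\frac{\delta^2|I|}{2}\le\sum_{i=1}^k\eta_i^IK(e_I,f_i)\le C'\Bigl\|\sum_{i=1}^k\eta_i^Iv(f_i)\Bigr\|.
\]
Average over all subsets $I$.
The mean of $|I|$ is $k/2$, and the mean square of the last norm is $\sum_i\|v(f_i)\|^2\le kC'^2$.
Hence $\delta^2k/4\le C'^2\sqrt k$, which fails if $k>16C'^4/\delta^4$.
\end{proof}

We fix such a $k$.

\begin{pro}\label{small}
Let $G$ be a finite subgroup of $\Aut(V)$, and let $t\in G$ be a Miyamoto involution.
Let $M$ be a normal subgroup of $G$ with $t\notin M$.
Then the conjugacy class of the image of $t$ in $G/M$ is $(N,k)$-small.
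\end{pro}
\begin{proof}
Let $D$ be the class of $t$ in $G$, and denote images in $G/M$ by bars.
The condition on orders is clear.
Suppose that $\bar s_1,\dots,\bar s_k\in\bar D$ are shattered by elements $\bar t_I\in\bar D$.

Let $H$ be the preimage of a $2$-subgroup of $G/M$, and let $Q$ be a Sylow $2$-subgroup of $H$.
Then $H=MQ$, so every element of $D\cap H$ is conjugate under $M$ to an element of $Q$.
Hence every element of $\bar D\cap\bar H$ has a preimage in $D\cap Q$.

Applying this to $\bar H=\langle\bar s_1,\dots,\bar s_k\rangle$, we choose preimages $s_1,\dots,s_k\in D$ that generate a $2$-group.
For each $I$, apply it to $\bar H=\langle\bar t_I,\bar s_i\mid i\notin I\rangle$ and to a Sylow $2$-subgroup $Q$ containing the $s_i$ with $i\notin I$.
We obtain a preimage $t_I\in D$ such that $t_Is_i$ is a $2$-element for all $i\notin I$.
For $i\in I$, the product $t_Is_i$ is not a $2$-element, because its image is not.
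This contradicts Lemma \ref{vc}.
\end{proof}

\subsection{Almost simple groups}
This subsection is purely group-theoretic, and $N,k$ may be any positive integers.
Let $S$ be a non-abelian finite simple group and $t\in\Aut(S)$ an involution.
Put $H=S\langle t\rangle$ and $D=t^S=t^H$.
Our aim is the following theorem.

\begin{thm}\label{as}
If $D$ is $(N,k)$-small, then $S$ is alternating, or $|S|$ is bounded in terms of $N$ and $k$.
\end{thm}

The groups of bounded rank are handled by a variant of Burnside's trace argument.

\begin{lem}\label{brank}
Suppose that the product of any two elements of $D$ has order at most $N$, and that $S$ has a faithful linear representation of degree $d$ over some field.
Then $|S|$ is bounded in terms of $N$ and $d$.
\end{lem}
\begin{proof}
By inducing, we get a faithful representation $\rho$ of $H$ of degree at most $2d$.
For $x,y\in D$, let $F_x(y)$ be the characteristic polynomial of $\rho(xy)$.
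Its roots are $N!$-th roots of unity, so it takes a bounded number of values.
Its $j$-th coefficient is $\pm\tr\bigl(\wedge^j\rho(x)\wedge^j\!\rho(y)\bigr)$.
As a function of $y$, this lies in a vector space of dimension at most $4^{2d}$ that does not depend on $x$.
The members of an $r$-dimensional space of functions are determined by their values at $r$ suitable points.
Hence the number of distinct functions $F_x$ is at most some $B=B(N,d)$.

The relation $F_x=F_{x'}$ is an $S$-invariant equivalence relation on $D$, and $S$ is transitive on $D$.
If $|S|>B!$, then $S$ acts trivially on the set of equivalence classes, so there is only one class.
Then $F_x(y)=F_y(y)$, which means that $\rho(xy)$ is unipotent for all $x,y\in D$.
In characteristic $2$ all the products $xy$ are then $2$-elements, and otherwise they all have odd order.
Since $H$ is almost simple, this contradicts (G1) or (G2).
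\end{proof}

Now let $S$ be classical, with $W$, $\F$, $\Omega$ and $n$ as in Section \ref{Sgr}.
Fix an odd integer $l>\max(N,2)$, put $d=3l+6$, and assume that
\begin{equation}\label{big}
n\ge16d(k+1)+2.
\end{equation}

\begin{lem}\label{supp}
Suppose that the product of any two elements of $D$ has order at most $N$.
Then $t$ is induced by a linear isometry $\hat t$ with $\hat t^2=1$ and $\rk(\hat t-1)\le2d$.
\end{lem}
\begin{proof}
Since $t^2=1$, the field automorphism associated with $t$ has order at most $2$.
Let $\F_0$ be a subfield with $[\F:\F_0]\le2$ that is fixed by this automorphism and, in the hermitian case, by the conjugation.
We shall twice choose linearly independent vectors $a_1,\dots,a_l$ in a given subspace of dimension at least $d$.
Each $a_j$ will be subject to at most four homogeneous quadratic equations over $\F_0$, and to at most two $\F$-linear equations for each earlier vector.
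Such a choice is possible.
Indeed, at each stage there is a subspace of dimension at least $d-3(l-1)=9$ that satisfies the linear equations and meets the span of the earlier vectors trivially.
By the Chevalley--Warning theorem, it contains a non-zero solution of the quadratic equations.
In both applications we put $A=\langle a_1,\dots,a_l\rangle$.

Suppose first that $t$ is a duality, with form $\beta$.
Choose the $a_j$ so that $\beta(A,A)=0$.
Let $x\in SL(W)$ permute the $a_j$ cyclically and fix a complement of $A$ pointwise.
For $u\in W$ and $a\in A$ we have $xu-u\in A$, and so $\beta(xu,a)=\beta(u,a)=\beta(xu,x^ta)$.
Thus $x^t$ fixes $A$ pointwise, and $(x^{-1})^tx$ permutes the $a_j$ cyclically.
The image of this element in $S$ is $tt^x$, whose order is therefore divisible by $l>N$.
This is a contradiction.

So $t$ is induced by a semilinear similarity $\hat t$ whose square is a scalar.
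Let $W'$ be a subspace that is maximal subject to $W'\cap\hat tW'=0$, and suppose that $\dim W'\ge d$.
Choose the $a_j$ in $W'$ so that each $a_j$ is singular and is orthogonal to $\hat ta_j$, and to $a_i$ and $\hat ta_i$ for $i<j$.
In the linear case there are no conditions.
Since $\hat t$ preserves orthogonality and $\hat t^2$ is a scalar, $A\oplus\hat tA$ is totally singular.
Hence some $x\in\Omega$ permutes the $a_j$ cyclically and fixes $\hat tA$ pointwise.
Then $\hat t^{-1}x^{-1}\hat tx$ agrees with $x$ on $A$, and again the order of $tt^x$ is divisible by $l$.
We conclude that $\dim W'<d$.

The subspace $U=W'\oplus\hat tW'$ is $\hat t$-stable.
By the maximality of $W'$, the map $\hat t$ fixes every one-dimensional subspace of $W/U$.
As $\dim W/U\ge2$, it follows that $\hat t$ is linear and is a scalar on $W/U$.
After rescaling, this scalar is $1$, and $\rk(\hat t-1)\le2d$.
The fixed space of $\hat t$ then has dimension greater than $n/2$.
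So the scalar $\hat t^2$ is $1$, and, if there is a form, it does not vanish on the fixed space and $\hat t$ is an isometry.
\end{proof}

\begin{lem}\label{shat}
If $t$ is as in the conclusion of Lemma \ref{supp}, then $D$ shatters $k$ of its elements.
\end{lem}
\begin{proof}
By (G1), there is an $\Omega$-conjugate $\hat t'$ of $\hat t$ such that $\hat t'\hat t$ is not a $2$-element.
We first find a decomposition $W=W_0\oplus W_1$ with $\dim W_0\le8d$ such that $\hat t$ and $\hat t'$ preserve $W_0$ and fix $W_1$ pointwise.
Let $E$ be the sum of the images of $\hat t-1$ and $\hat t'-1$, so that $\dim E\le4d$.
If there is a form, take a non-degenerate $W_0\supseteq E$ of dimension at most $8d$, and put $W_1=W_0^\perp$.
In the linear case, let $Z$ be the common fixed space of $\hat t$ and $\hat t'$, let $W_1$ be a complement of $Z\cap E$ in $Z$, and let $W_0\supseteq E$ be a complement of $W_1$ in $W$.

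By a {\it copy} of $W_0$ we mean a pair of linear maps $\varphi:W_0\to W$ and $\pi:W\to W_0$ with $\pi\varphi=1$.
If there is a form, we require $\varphi$ to be isometric and $\pi$ to be its adjoint.
For an isometry $g$ of $W_0$, the map
\[
g[\varphi,\pi]=1+\varphi(g-1)\pi
\]
is the isometry of $W$ that acts as $g$ on $\varphi(W_0)$ and trivially on $\ker\pi$.
All copies are conjugate under $\Omega$.
Hence, if $g$ and $g'$ are the restrictions of $\hat t$ and $\hat t'$ to $W_0$, then $g[\varphi,\pi]$ and $g'[\varphi,\pi]$ induce elements of $D$.

We claim that there are copies $(\varphi_i,\pi_i)$ for $1\le i\le k$ and $(\varphi_I,\pi_I)$ for $I\subseteq\{1,\dots,k\}$ such that
\begin{equation}\label{pattern}
\pi_i\varphi_j=0\quad(i\ne j),\qquad
\pi_i\varphi_I=\pi_I\varphi_i=\begin{cases}1&(i\in I),\\0&(i\notin I).\end{cases}
\end{equation}
In the linear case, choose copies $(\varphi_i,\pi_i)$, $0\le i\le k$, with $\pi_i\varphi_j=0$ for $i\ne j$, and put
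\[
\varphi_I=\varphi_0+\sum_{i\in I}\varphi_i,\qquad\pi_I=(1-|I|)\pi_0+\sum_{i\in I}\pi_i.
\]
If there is a form, then by (\ref{big}) the space $W$ contains mutually orthogonal hyperbolic subspaces $U_0,\dots,U_k$, each of dimension $2\dim W_0$.
Every form on $W_0$ of the given kind, degenerate or not, is the pull-back of the form of $U_i$ under some linear map.
Choose isometric maps $\varphi_i:W_0\to U_i$ for $i\ge1$.
Choose $\psi_I:W_0\to U_0$ so that the pull-back is $1-|I|$ times the form of $W_0$.
Then $\varphi_I=\psi_I+\sum_{i\in I}\varphi_i$ is isometric, and (\ref{pattern}) holds for the adjoints.
This proves the claim.

Put $s_i=g[\varphi_i,\pi_i]$ and $t_I=g'[\varphi_I,\pi_I]$.
By (\ref{pattern}), the $s_i$ commute with each other, and $t_I$ commutes with $s_i$ for $i\notin I$.
Let $i\in I$.
The subspace $U=\varphi_i(W_0)+\varphi_I(W_0)$ is stable under $s_i$ and $t_I$.
The maps $\pi_i$ and $\pi_I$ agree on $U$ and map it onto $W_0$.
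For $u\in U$ we therefore have $\pi_is_iu=g\pi_iu$ and $\pi_it_Iu=g'\pi_iu$.
So $t_Is_i$ induces $g'g$ on a quotient of $U$, and it is not a $2$-element.
Since it fixes a non-zero vector of $W$, its image in $S$ has the same order.
Thus the images of $s_1,\dots,s_k$ are shattered by $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
By (G3), we may assume that $S$ is of Lie type.
Lemmas \ref{supp} and \ref{shat} show that $S$ is not a classical group satisfying (\ref{big}).
So the rank of $S$ is bounded in terms of $N$ and $k$, and Lemma \ref{brank} applies.
\end{proof}

\subsection{Main results}
We return to VOAs.
Recall that $m$ is fixed, that $V$ is an arbitrary VOA of moonshine type, and that all Miyamoto involutions belong to Virasoro vectors of central charge at most $c_m$.
Our first result was proved in Theorem \ref{ab} and the remark following it.

\begin{thm}[{\bf Main result 1}]\label{main1}
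There is an integer $N$, depending only on $m$, such that the product of any two Miyamoto involutions has order at most $N$, and every abelian group of automorphisms of odd order that is inverted by a Miyamoto involution has order at most $N$.
\end{thm}

\begin{thm}[{\bf Main result 2}]\label{main2}
There is a finite set $\mathcal S_m$ of simple groups, depending only on $m$, with the following property.
Let $G\subseteq\Aut(V)$ be generated by a set of Miyamoto involutions, and let $S$ be a non-abelian composition factor of $G$.
Then one of the following holds.
\begin{enumerate}[\rm(1)]
\item $S$ is isomorphic to a member of $\mathcal S_m$.
\item $S\cong A_n$, and $G$ has a quotient $A_n$ or $S_n$ in which each of the generators moves at most $2N$ points.
\end{enumerate}
\end{thm}
\begin{proof}
The group $G$ is finite by Proposition \ref{sep}.
Choose a chief factor isomorphic to a power of $S$, and let $\bar G$ be the quotient of $G$ by its centralizer.
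Then $\bar G$ has a normal subgroup $T_1\times\dots\times T_r$ with trivial centralizer, where $T_i\cong S$, and $\bar G$ permutes the $T_i$ transitively.

Suppose that $r>1$.
Then the image $\bar t$ of some generator moves some $T_i$.
For $x\in T_i$, the element $\bar t\,\bar t^{\,x}=(x^{-1})^{\bar t}x$ has the same order as $x$.
So every element of $S$ has order at most $N$, and by (G3) there are finitely many possibilities for $S$.

Suppose that $r=1$.
Then $\bar G$ is almost simple with socle $S$, and some generator has a non-trivial image $\bar t$.
By Proposition \ref{small}, the set $\bar t^{\,S}$ is $(N,k)$-small.
By Theorem \ref{as}, either $|S|$ is bounded by a constant, or $S=A_n$ with $n>6$ and $\bar G\subseteq S_n$.
In the latter case, let the image of a generator be a product of $j\ge1$ disjoint transpositions.
All such permutations are conjugate under $A_n$, and two of them have a product of order $j$.
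Hence $j\le N$.
\end{proof}

For a single conjugacy class we can bound the group itself.
Part (2) below is stated under the hypothesis that is familiar from Fischer's theorem on $3$-transposition groups.

\begin{thm}[{\bf Main result 3}]\label{main3}
Let $G\subseteq\Aut(V)$ be generated by a conjugacy class $D$ of $G$ consisting of Miyamoto involutions, and put $\bar G=G/Z(G)$.
\begin{enumerate}[\rm(1)]
\item Suppose that $G$ acts primitively on $D$ by conjugation.
Then either $|\bar G|$ is bounded in terms of $m$, or $\bar G$ is a symmetric group and $D$ maps onto its transpositions.
\item Suppose that every solvable normal subgroup of $G$ is central, and that $G$ has no alternating composition factor of degree greater than $n$.
Then $|\bar G|$ is bounded in terms of $m$ and $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $t\in D$.
We may assume that $\bar G\ne1$.

(1) The group $\bar G$ acts faithfully on $D$.
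The fibres of $D\to\bar G$ form a system of blocks, so this map is injective.
A minimal normal subgroup $M$ of $\bar G$ is transitive on $D$, and hence $\bar G=M\langle\bar t\rangle$.

If $M$ is abelian, then it is regular on $D$, so $C_M(\bar t)=1$ and $\bar t$ inverts $M$.
Then $M$ has odd prime order and is generated by a product of two conjugates of $\bar t$, so $|M|\le N$.
If $M$ is non-abelian, then it is simple, or it is the product of two simple groups interchanged by $\bar t$.
In the second case $|M|$ is bounded, as in the proof of Theorem \ref{main2}.
In the first case $C_{\bar G}(M)$ is a normal subgroup of order at most $2$, and it is trivial by primitivity.
So $\bar G$ is almost simple.
By Theorem \ref{main2}, either its order is bounded, or $M=A_n$ with $n>2N$ and $\bar t$ is a product of $j\le N$ disjoint transpositions.
If $j\ge2$, the conjugates of $\bar t$ with a given support form a non-trivial block.
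Thus $j=1$.

(2) Here $\bar G$ has no non-trivial solvable normal subgroup.
Its socle is a product $T_1\times\dots\times T_r$ of non-abelian simple groups and has trivial centralizer.
By Theorem \ref{main2}, the orders of the $T_i$ are bounded in terms of $m$ and $n$.
So it suffices to bound $r$.
The $T_i$ are the images of the components of $G$, and distinct components commute \cite{As}.

Consider an orbit of $\langle t\rangle$ on the components, let $L$ be the product of its members, and suppose that $\bar t$ does not centralize $\bar L$.
By (G1), applied to $\bar L\langle\bar t\rangle$, there is $x\in L$ such that the image of $tt^x\in L$ is not a $2$-element.
A suitable power of $tt^x$ has odd order, is inverted by $t$, and has a non-trivial image in $\bar L$.
The elements obtained from $u$ different orbits generate an abelian group of odd order at least $3^u$ that is inverted by $t$.
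By Theorem \ref{main1}, $\bar t$ therefore centralizes all but at most $s=2\log_3N$ of the $T_i$.

Every orbit of $\bar G$ on $\{T_1,\dots,T_r\}$ contains a factor that $\bar t$ does not centralize, since $D$ generates $G$.
So there are at most $s$ orbits.
Consider an orbit of length $r'>1$, and choose a system of blocks on which $\bar G$ acts primitively and non-trivially.
Then $\bar t$ moves some block, so the blocks have size at most $s$.
Thus the primitive action has degree at least $r'/s$, and $\bar t$ moves at most $s$ of its points.
By (G4) and the hypothesis on alternating composition factors, $r'$ is bounded in terms of $m$ and $n$.
\end{proof}

\begin{rem}
Theorem \ref{main2} holds in the presence of arbitrary solvable normal subgroups.
We do not know whether the hypothesis on them can be removed from Theorem \ref{main3} (2).
For the involutions $\tau_e$ of Ising vectors, Sakuma's theorem gives the sharp bound $6$ for the order of a product.
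Our proofs do not use that theorem and do not recover this value.
\end{rem}

\section{Examples}\label{S4}
We finish by showing that both alternatives in Theorem \ref{main2} occur, and by drawing a consequence for full automorphism groups.

\subsection{The alternating series and some exceptional groups}
Let $R$ be an irreducible root lattice of type $ADE$.
Each pair $\pm\alpha$ of roots of $R$ gives two Ising vectors of $V_{\sqrt2R}^+$, and their $\sigma$-involutions are induced by lifts of the reflection in $\alpha$ (cf.\ \cite{KM,Ma}).
The root lattice of type $A_{n-1}$ thus yields the alternating group of degree $n$ as a composition factor, for every $n\ge5$.
So the second alternative in Theorem \ref{main2} cannot be omitted.

Table \ref{tab} lists some groups that must belong to $\mathcal S_m$.
There $VB^\natural$ and $VF^\natural$ denote the commutant subalgebras of the moonshine module $V^\natural$ studied in \cite{HLY1} and \cite{HLY2}.

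\begin{table}[h]
\caption{Some exceptional composition factors}\label{tab}
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$V$&$c_m$&Composition factor&Reference\\ \hline
$V_{\sqrt2E_6}^+$&$1/2$&$U_4(2)$&\cite{Sh,Ma}\\ \hline
$V_{\sqrt2E_7}^+$&$1/2$&$Sp_6(2)$&\cite{Sh,Ma}\\ \hline
$V_{\sqrt2E_8}^+$&$1/2$&$\Omega_{10}^+(2)$&\cite{Gr,KM,Sh}\\ \hline
$V^\natural$&$1/2$&Monster&\cite{Mi}\\ \hline
$VB^\natural$&$7/10$&Baby Monster&\cite{HLY1}\\ \hline
$VF^\natural$&$6/7$&$Fi_{24}'$&\cite{HLY2}\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Symplectic groups over $\F_2$}
The transvections of $Sp_{2n}(2)$ are $3$-transpositions for every $n$, so no bound on orders can exclude this series.
Let $u_1,v_1,\dots,u_n,v_n$ be a symplectic basis.
For $i<n$, let $s_i$ be the transvection in $u_i$.
For $I\subseteq\{1,\dots,n-1\}$, let $t_I$ be the transvection in $v_n+\sum_{i\in I}v_i$.
Then $t_Is_i$ has order $3$ for $i\in I$ and order $2$ for $i\notin I$.
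So $n-1$ transvections are shattered, and by Proposition \ref{small} they are not images of Miyamoto involutions once $n>k$.
Thus the group $Sp_6(2)$ in Table \ref{tab} does not begin an infinite series.

\subsection{Simple automorphism groups}
Let $e$ be an Ising vector of $V$.
If $V=V_e[0]$, then the Virasoro VOA generated by $e$ is a tensor factor of $V$.
Otherwise one of $\tau_e$ and $\sigma_e$ is a Miyamoto involution.

\begin{cor}
Let $V$ be a VOA of moonshine type with an Ising vector that does not generate a tensor factor.
If $\Aut(V)$ is a finite almost simple group, then its socle is alternating or belongs to the finite set $\mathcal S_1$.
\end{cor}
\begin{proof}
The Miyamoto involutions of Ising vectors generate a non-trivial normal subgroup of $\Aut(V)$, which contains the socle.
Apply Theorem \ref{main2} with $m=1$.
\end{proof}

\end{document}
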